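\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\crep}{\simeq_{\rm cr}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
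\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Cancellation and unique factorization]{Cancellation and unique factorization for log Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the crepant analogue of Zariski's birational cancellation problem for rationally connected log Calabi--Yau pairs. In index one, such a pair is a product of irreducible pairs in exactly one way, up to crepant birational equivalence. In index two cancellation fails, although toric factors can be cancelled in every index.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A log Calabi--Yau pair is a variety together with a volume form whose poles are logarithmic. Such pairs are classified up to the birational maps that respect the form, and products are the simplest way to build new classes from old ones.

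\begin{definition}
A \emph{log Calabi--Yau pair} is a complex projective log canonical pair $(X,B)$, where $B$ is an effective $\qq$-divisor with $K_X+B\sim_\qq 0$. It has \emph{index one} if $K_X+B\sim 0$. When negative coefficients are allowed in $B$, we speak of a \emph{log Calabi--Yau sub-pair}.
\end{definition}

We write $\crep$ for crepant birational equivalence, and we often omit the boundary from the notation.

Zariski's birational cancellation problem asks whether two varieties $X$ and $X'$ are birational as soon as $X\times \pp^k$ and $X'\times\pp^k$ are. The answer is negative: Beauville, Colliot-Th\'el\`ene, Sansuc, and Swinnerton-Dyer found irrational threefolds that are stably rational~\cite{BCSS85}. On the other hand, Iitaka and Fujita proved cancellation theorems for varieties carrying pluricanonical or logarithmic pluricanonical forms~\cite{IF77,Fuj81}. Log Calabi--Yau pairs share features of both situations. They come with a pluricanonical form, but the underlying variety is often rational, and the group of crepant birational self-maps is often infinite-dimensional. Zariski's problem takes the following shape for them.

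\begin{problem}[Crepant cancellation problem]\label{problem:cancel}
Let $X$, $X'$, and $Y$ be log Calabi--Yau pairs with $X\times Y\crep X'\times Y$. Does it follow that $X\crep X'$?
\end{problem}

Elliptic curves give a negative answer for arithmetic reasons~\cite{Shi77}. This leaves open the case of rationally connected varieties. It includes all pairs on varieties of Fano type, and all pairs of coregularity zero~\cite{KX16}. The only positive case that we know of is the one where $X'$ and $Y$ are both toric. It follows from the fact that log canonical places of a toric pair are again toric, which is a standard obstruction to the existence of toric models; cf.~\cite{Kal20,EFM24}.

We answer Problem~\ref{problem:cancel} for rationally connected pairs.

\begin{theorem}\label{thm:cancel}
Let $X$, $X'$, and $Y$ be rationally connected log Calabi--Yau pairs of index one. If $X\times Y\crep X'\times Y$, then $X\crep X'$. The statement is false for pairs of index two, already in dimension one.
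\end{theorem}

The difficulty is that a crepant birational map between products can mix the factors, even if none of them is toric; see Example~\ref{ex:mixing}. Hence, there is no hope of recovering the projections. We recover the factors instead, as log canonical centers, and we count them on the dual complex.

\subsection{Toric factors}
Let $\T:=(\pp^1,\{0\}+\{\infty\})$. Any $k$-dimensional toric variety with its toric boundary is crepant birational to $\T^k$. Thus, the literal analogue of Zariski's question is the case $Y=\T^k$. Here, no assumption is needed.

\begin{theorem}\label{thm:toric-cancel}
Let $X$ and $X'$ be log Calabi--Yau sub-pairs of any index. If $X\times \T^k\crep X'\times \T^k$, then $X\crep X'$.
\end{theorem}

Every variety underlies a log Calabi--Yau sub-pair. So Theorem~\ref{thm:toric-cancel} constrains all counterexamples to Zariski's original problem; see Example~\ref{ex:stably-rational}. The biregular version of the theorem, for products of affine varieties with tori, is false~\cite{Dub16}.

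\subsection{Unique factorization}
A log Calabi--Yau sub-pair is \emph{irreducible} if it has positive dimension and is not crepant birational to a product of two log Calabi--Yau sub-pairs of positive dimension. Our main result is a Krull--Schmidt theorem, valid in every dimension and coregularity.

\begin{theorem}\label{thm:ufd}
Let $X$ be a rationally connected log Calabi--Yau sub-pair of index one. Then, there are irreducible rationally connected log Calabi--Yau sub-pairs $X_1,\dots,X_s$ of index one such that:
\begin{enumerate}
\item $X\crep X_1\times\dots\times X_s$,
\item the factors are unique up to order and crepant birational equivalence, and
\item if the boundary of $X$ is effective, then the $X_i$ can be chosen with effective boundaries.
\end{enumerate}
\end{theorem}

Irreducible pairs exist in every positive dimension; see Example~\ref{ex:irreducible}. Besides cancellation, the theorem gives uniqueness of roots.

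\begin{corollary}\label{cor:roots}
Let $X$ and $X'$ be rationally connected log Calabi--Yau sub-pairs of index one. If $X^k\crep (X')^k$ for some $k\geq 1$, then $X\crep X'$.
\end{corollary}

Chambert-Loir, Kontsevich, and Tschinkel introduced a Burnside ring of varieties with logarithmic volume forms~\cite{CKT23}. In their language, Theorem~\ref{thm:ufd} says that the rationally connected varieties with nonzero forms span a polynomial ring, once proportional forms are identified.

Without rational connectedness, cancellation in index one can only fail because of holomorphic volume forms.

\begin{theorem}\label{thm:non-rc}
Let $X$, $X'$, and $Y$ be log Calabi--Yau sub-pairs of index one with $X\times Y\crep X'\times Y$. Then $X\times W\crep X'\times W'$, where $W$ and $W'$ are smooth projective varieties endowed with nonzero holomorphic forms of top degree.
\end{theorem}

\subsection{Tori of crepant birational maps}
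Since Zariski's problem has a negative answer, Cremona groups of large rank contain maximal tori that are not conjugate, and that even have different dimensions; see~\cite{Pop13}. This does not happen in the group $\Bir(X,B)$ of crepant birational self-maps.

\begin{theorem}\label{thm:tori}
Let $(X,B)$ be a log Calabi--Yau sub-pair of any index. There is a torus $G_0\leqslant \Bir(X,B)$ such that every connected linear algebraic subgroup of $\Bir(X,B)$ is conjugate to a subtorus of $G_0$.
\end{theorem}

For $(X,B)=\T^n$, the torus $G_0$ is the standard one. So every torus in the volume preserving Cremona group can be diagonalized by a volume preserving map.

\subsection{Strata and dual complexes}
The cone over the dual complex of a log smooth pair is a space of valuations, and it only depends on the crepant birational class~\cite{JM12,MN15,dFKX17}. Each of its points determines a stratum of the boundary, which is a log Calabi--Yau sub-pair by adjunction. For minimal strata this leads to Koll\'ar's sources~\cite[\S 4.5]{Kol13}, and an alternating sum over all strata gives the residue map of~\cite{CKT23}.

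We label each point of the cone by the class of its stratum, disregarding toric factors and factors without poles. Then we count the connected components of the locus with a given label. If the label is not a product, this count becomes additive after division by the count for the trivial label. The resulting invariants are triangular with respect to the dimension, so they determine the multiplicity of each factor. This last step is in the spirit of Lov\'asz's counting proof of cancellation for finite structures~\cite{Lov67}.

There is one obstruction to this argument: a nontrivial label may equal its own square. We rule this out in index one, and we show in Example~\ref{ex:idempotent} that it occurs in every higher index. The following table collects the answers to Problem~\ref{problem:cancel}.
\vspace{0.2cm}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
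$Y$ toric, any index & cancellation holds\\
\hline
rationally connected, index one & cancellation holds\\
\hline
index one & it holds up to factors without poles\\
\hline
rationally connected, index at least two & cancellation can fail\\
\hline
\end{tabular}
\end{center}
\vspace{0.2cm}

\section{Preliminaries}

This section fixes the language of sub-pairs, strata, and skeleta, and attaches a residue to each point of the skeleton. We work over $\cc$, and varieties are irreducible.

\subsection{Sub-pairs and pluricanonical forms}
From now on, \emph{sub-pair} means log Calabi--Yau sub-pair. If $(X,B)$ is a sub-pair, then $B=-\frac1m\operatorname{div}(\omega)$ for a nonzero rational $m$-canonical form $\omega$. In index one we take $m=1$. The log discrepancy of a prime divisor $E$ over $X$ is
\[
A(E)=1+\tfrac1m\ord_E(\omega)\geq 0.
\]
Conversely, a form satisfying these inequalities defines a sub-pair on every normal projective model of $X$. Let $\omega$ and $\omega'$ be the forms of two sub-pairs, with the same $m$. A birational map $\varphi$ between them is crepant if and only if $\varphi^*\omega'$ is a constant multiple of $\omega$.

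A sub-pair is \emph{log smooth} if $X$ is smooth and $\supp B$ has simple normal crossings. Every sub-pair has a log smooth crepant model. The product of $(X,B)$ and $(X',B')$ is the sub-pair on $X\times X'$ defined by the exterior product $\omega\boxtimes\omega'$. Its boundary is $B\times X'+X\times B'$. Products of log smooth sub-pairs are log smooth.

\begin{definition}
A sub-pair of index one is \emph{without poles} if its form is holomorphic on a smooth projective model. A point is an example. A sub-pair without poles is not uniruled.
\end{definition}

\subsection{Strata and skeleta}
Let $(X,B)$ be a log smooth sub-pair, and let $D$ be the sum of the components of $B$ with coefficient one. A \emph{stratum} is an irreducible component of an intersection of components of $D$. We regard $X$ itself as a stratum.

Let $S$ be a stratum, and let $D_1,\dots,D_r$ be the components of $D$ that contain it. The iterated Poincar\'e residue $\omega_S$ of $\omega$ makes $S$ into a log smooth sub-pair, with boundary $(B-D_1-\dots-D_r)|_S$. It has index one if $X$ does. The strata of $S$ are the strata of $X$ contained in $S$.

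Choose local equations $x_i$ for the $D_i$ at the generic point of $S$. For $\alpha\in\rr^r_{\geq 0}$, there is a monomial valuation $v_\alpha$ of $\cc(X)$ with $v_\alpha(x_i)=\alpha_i$. These valuations form a cone $\sigma_S$, and those in its relative interior have center $S$.

\begin{definition}
The \emph{skeleton} $\Sk(X)$ is the union of the cones $\sigma_S$, with the topology of pointwise convergence. We write $0$ for the trivial valuation, whose center is $X$.
\end{definition}

We use two facts from~\cite[\S\S 3--5]{JM12}. First, $\Sk(X)$ is homeomorphic to the cone complex glued from the $\sigma_S$, which is the cone over the dual complex of $D$. Second, $\Sk(X)$ is the set of all quasi-monomial valuations of $\cc(X)$ with log discrepancy zero. Consequently, a crepant birational map between log smooth sub-pairs identifies their skeleta as topological spaces of valuations. We define the skeleton of any sub-pair through a log smooth model.

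The strata of $X\times X'$ are the products of strata, also as sub-pairs, and $\sigma_{S\times S'}=\sigma_S\times\sigma_{S'}$. Therefore,
\begin{equation}\label{eq:sk-product}
\Sk(X\times X')\cong \Sk(X)\times \Sk(X').
\end{equation}
We have $\Sk(\T^k)\cong\rr^k$, and every stratum of $\T^k$ is a power of $\T$. In index one, a sub-pair is without poles if and only if its skeleton is $\{0\}$.

\subsection{Residues}
The center of a valuation depends on the model. The next lemma shows that it only changes by toric factors. Similar residues appear in~\cite{BJ17,CKT23}; we give a proof of the version that we need.

\begin{lemma}\label{lem:residue}
Let $X$ be a sub-pair and let $v\in\Sk(X)$. There is a sub-pair $R(v)$, whose function field is the residue field $\kappa(v)$, with the following property. If $v$ has center $S$ on some log smooth crepant model of $X$, then
\[
R(v)\crep S\times \T^{\ell},
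\]
where $\ell$ is the codimension of $S$ minus the rational rank of $v$.
\end{lemma}

\begin{proof}
Let $n=\dim X$ and let $q$ be the rational rank of $v$. Call a system of rational functions $(t_1,\dots,t_q;y_1,\dots,y_{n-q})$ \emph{adapted} if:
\begin{itemize}
\item the values $v(t_i)$ form a basis of the value group, and
\item $v(y_j)=0$, and the residues $\bar y_j$ form a transcendence basis of $\kappa(v)$.
\end{itemize}
We write $\dlog t$ for $\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_q}{t_q}$, and likewise for other systems. We will show that for each adapted system we have $\omega=f\cdot(\dlog t\wedge\dlog y)^{\otimes m}$ with $v(f)=0$, and that the form
\[
\Res_v\omega:=\bar f\cdot(\dlog\bar y)^{\otimes m}
\]
on $\kappa(v)$ is independent of the system up to sign.

Fix a log smooth model and write $v=v_\alpha$, with center $S$, local equations $x_1,\dots,x_r$, and $\alpha\in\rr^r_{>0}$. Choose units $z_1,\dots,z_{n-r}$ of $\cO_{X,S}$ that restrict to a transcendence basis of $\cc(S)$. The forms $dx_i$ and $dz_j$ are a basis of the module of differentials of $\cO_{X,S}$. The only components of $B$ containing $S$ are $D_1,\dots,D_r$. Hence, there is a unit $f_0\in\cO_{X,S}$ with
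\[
\omega=f_0\cdot(\dlog x\wedge\dlog z)^{\otimes m}
\qquad\text{and}\qquad
\omega_S=\pm \bar f_0\cdot(\dlog \bar z)^{\otimes m}.
\]
Let $u_1,\dots,u_\ell$ be a basis of $\alpha^\perp\cap\zz^r$, and complete it by $w_1,\dots,w_q$ to a basis of $\zz^r$. The field $\kappa(v)$ is purely transcendental over $\cc(S)$, generated by the residues of the monomials $x^{u_j}$. So $t=(x^{w_i})$ and $y=(x^{u_j},z_k)$ form an adapted system, and $\dlog t\wedge\dlog y=\pm\dlog x\wedge\dlog z$. For this system, $\Res_v\omega$ is, up to sign, the form of $S\times\T^\ell$.

It remains to compare this system with any other adapted system $(t';y')$. The derivations $x_i\partial_{x_i}$ and $z_j\partial_{z_j}$ preserve $\cO_{X,S}$ and all its ideals generated by monomials in $x$. The valuation ideals of $v$ are of this kind. Thus, these derivations satisfy $v(\delta g)\geq v(g)$ on $\cO_{X,S}$, and hence on $\cc(X)$ by the Leibniz rule. The same holds for the derivations $\delta_{t_i}$ and $\delta_{y_j}$ dual to $dt_i/t_i$ and $dy_j/y_j$, which are integral linear combinations of them. So $\delta_{t_i}$ and $\delta_{y_j}$ induce derivations of $\kappa(v)$. Evaluating on the transcendence basis $\bar y$, we see that $\delta_{t_i}$ induces zero and $\delta_{y_j}$ induces $\bar y_j\partial_{\bar y_j}$.

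Write $t_i'=g_i\prod_j t_j^{a_{ij}}$, with $v(g_i)=0$ and $(a_{ij})\in{\rm GL}_q(\zz)$. The logarithmic Jacobian matrix of $(t';y')$ with respect to $(t;y)$ has entries in the valuation ring. By the previous paragraph its reduction is block triangular. The diagonal blocks are $(a_{ij})$ and the logarithmic Jacobian matrix of $\bar y'$ with respect to $\bar y$. Therefore,
\[
\dlog t'\wedge\dlog y'=J\cdot\dlog t\wedge\dlog y,
\quad\text{with } v(J)=0 \text{ and } \dlog\bar y'=\pm\bar J\cdot\dlog\bar y.
\]
This proves the independence. We let $R(v)$ be the sub-pair defined by $\Res_v\omega$ on a projective model of $\kappa(v)$.
\end{proof}

\subsection{Rationally connected fibrations}
Every smooth projective variety $X$ has a maximal rationally connected (MRC) fibration $X\dashrightarrow Z$. Its general fibers are rationally connected and $Z$ is not uniruled. These two properties determine the subfield $\cc(Z)\subseteq\cc(X)$; see~\cite[\S IV.5]{Kol96} and~\cite[Corollary 1.4]{GHS03}. In particular, the MRC fibration of a product is the product of the MRC fibrations. We set
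\[
r(X):=\dim X-\dim Z.
\]
This number is a birational invariant, and it is additive in products.

Let $(X,B)$ be a sub-pair. On a log smooth model where the MRC fibration is a morphism, a general fiber $F$ is a log smooth sub-pair with boundary $B|_F$. We call it a \emph{general MRC fiber}. It has index one if $X$ does. A crepant birational map induces crepant birational maps between corresponding general MRC fibers, as one sees by adjunction on a common log resolution.

\subsection{Effective boundaries}
The following lemma lets us pass from sub-pairs back to pairs.

\begin{lemma}\label{lem:effective}
Let $X_1$ and $X_2$ be sub-pairs of index one. If $X_1\times X_2$ is crepant birational to a log Calabi--Yau pair, then so are $X_1$ and $X_2$.
\end{lemma}

\begin{proof}
Take log smooth models $(X_i,B_i)$ and write $B_i=D_i-N_i$, where $D_i$ is reduced, $N_i$ is effective, and they have no common component. Let $(P,D-N)$ be the product and let $Y$ be a crepant model with effective boundary. Choose a common resolution $p\colon V\to P$ and $q\colon V\to Y$.

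Let $E$ be a component of $p^*N$. Its center on $P$ lies in $\supp N$, so it is not a stratum of $D$. Thus, $E$ has log discrepancy at least one with respect to $(P,D)$, and at least two with respect to $(P,D-N)$. It follows that $E$ is $q$-exceptional. For very ample divisors $H_i$ on $X_i$ and $H=H_1\times X_2+X_1\times H_2$, we get
\[
h^0(kN_1+H_1)\cdot h^0(kN_2+H_2)=h^0(kN+H)\leq h^0(Y,q_*p^*H)
\]
for all $k\geq 0$. Hence, $K_{X_i}+D_i\sim N_i$ has numerical dimension $\kappa_\sigma=0$.

By~\cite[Theorem 1.1]{Gon11}, a projective $\qq$-factorial dlt pair with $\kappa_\sigma=0$ has a minimal model. On this model the log canonical divisor is numerically trivial. So there is a birational contraction $X_i\dashrightarrow Y_i$ under which the push-forward of $N_i$ is effective and numerically trivial, hence zero. The form of $X_i$ therefore defines an effective boundary on $Y_i$.
\end{proof}

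\section{Cancellation of toric factors}

We prove Theorems~\ref{thm:toric-cancel} and~\ref{thm:tori} here; the index is arbitrary throughout the section. Two sub-pairs $X$ and $X'$ are \emph{stably crepant birational} if $X\times\T^a\crep X'\times\T^b$ for some $a,b\geq 0$. Both theorems come from the following description of this equivalence relation.

\begin{theorem}\label{thm:stable}
Let $X$ be a sub-pair. Let $X_0$ have minimal dimension among the sub-pairs that are stably crepant birational to $X$. Then $X\crep X_0\times\T^d$, where $d=\dim X-\dim X_0$.
\end{theorem}

\begin{proof}
We may assume that $X$ and $X_0$ are log smooth. Fix a crepant birational map $X\times\T^a\dashrightarrow X_0\times\T^b$. Let $v$ be a valuation in the cone of the stratum $X\times\{0\}^a$ whose weights are linearly independent over $\qq$. By Lemma~\ref{lem:residue}, we have $R(v)\crep X$.

The center of $v$ on $X_0\times\T^b$ is the product of a stratum $S$ of $X_0$ and a stratum of $\T^b$. A second application of Lemma~\ref{lem:residue} gives $X\crep S\times\T^d$ for some $d\geq 0$. In particular, $S$ is stably crepant birational to $X$. By the minimality of $\dim X_0$, we have $S=X_0$.
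\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric-cancel}]
The sub-pairs $X$ and $X'$ are stably crepant birational and have the same dimension. By Theorem~\ref{thm:stable}, both are crepant birational to the same product $X_0\times\T^d$.
\end{proof}

By an \emph{algebraic subgroup} of $\Bir(X,B)$ we mean the image of an algebraic group with a faithful rational action on $X$ by crepant maps.

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Fix a crepant birational map $\psi\colon X\dashrightarrow X_0\times\T^d$ as in Theorem~\ref{thm:stable}. Let $G_0$ be the conjugate by $\psi$ of the torus $\Gm^d$ acting on the second factor.

Let $G\leqslant\Bir(X,B)$ be isomorphic to $\Ga$ or to $\Gm^k$. A faithful action of such a group is generically free. By Rosenlicht's theorems, the action has a rational quotient $Y$, and the quotient map has a rational section because $G$ is connected and solvable~\cite[Theorems 2 and 10]{Ros56}. So $X$ is equivariantly birational to $Y\times G$, where $G$ acts by translations. The group $G$ multiplies $\omega$ by a character.

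If $G=\Ga$, then the character is trivial, so $\omega=\eta\boxtimes(ds)^{\otimes m}$ for a form $\eta$ on $Y$. The divisor $s=\infty$ then has log discrepancy $-1$, which is impossible. A connected linear algebraic group that contains no $\Ga$ is a torus. Hence, it suffices to treat $G=\Gm^k$.

In this case $\omega=t^u\cdot\eta\boxtimes(\dlog t)^{\otimes m}$ for some $u\in\zz^k$. The divisors $t_i=0$ and $t_i=\infty$ have log discrepancies $\pm u_i/m$, so $u=0$. A divisor $E$ over $Y$ has the same log discrepancy for $\eta$ as $E\times G$ has for $\omega$. Thus, $\eta$ makes $Y$ a sub-pair, and $X\crep Y\times\T^k$ equivariantly. Theorem~\ref{thm:stable} gives $Y\crep X_0\times\T^{d-k}$. We obtain a crepant birational map $\varphi\colon X\dashrightarrow X_0\times\T^d$ that carries $G$ to a subtorus of $\Gm^d$. Then $\psi^{-1}\circ\varphi\in\Bir(X,B)$ conjugates $G$ into $G_0$.
\end{proof}

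\section{Counting strata}

In this section and the next, all sub-pairs have index one. We show that factorization is unique once the following factors are disregarded.

\begin{definition}
A sub-pair is \emph{elementary} if it is a product $W\times\T^k$, where $W$ is without poles. Two sub-pairs $X$ and $X'$ have the same \emph{type} if $X\times N\crep X'\times N'$ for some elementary $N$ and $N'$.
\end{definition}

Products of elementary sub-pairs are elementary. Hence, the types form a commutative monoid $\cH$. We write $[X]$ for the type of $X$, and $1$ for the type of a point. For $a\in\cH$, let $e(a)$ be the least dimension of a sub-pair of type $a$. A sub-pair of type $a$ and dimension $e(a)$ is a \emph{minimal representative} of $a$. A type $a\neq 1$ is an \emph{atom} if $a=bc$ implies $b=1$ or $c=1$.

The goal of the section is the following theorem.

\begin{theorem}\label{thm:free}
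Every element of $\cH$ is a product of atoms, in a unique way up to order.
\end{theorem}

For $v\in\Sk(X)$, we set $\tau(v):=[R(v)]$. By Lemma~\ref{lem:residue}, this is the type of the center of $v$ on any log smooth model. So the function $\tau$ is preserved by crepant birational maps, and it is constant on the relative interior of each cone. Under the identification~\eqref{eq:sk-product}, we have
\begin{equation}\label{eq:tau-product}
\tau(v,w)=\tau(v)\tau(w).
\end{equation}
For $a\in\cH$, consider the level set
\[
L_a(X):=\{v\in\Sk(X)\mid\tau(v)=a\}.
\]
It has a finite number $n_a(X)$ of connected components. Let $\Sigma(X)\subseteq\cH$ be the set of values of $\tau$.

If $N=W\times\T^k$ is elementary, then $\Sk(N)\cong\rr^k$ and $\tau$ is identically $1$ on it. Therefore,
\begin{equation}\label{eq:level-elementary}
L_a(X\times N)\cong L_a(X)\times\rr^k.
\end{equation}
It follows that $n_a(X)$ and $\Sigma(X)$ only depend on the type $x=[X]$. We also denote them by $n_a(x)$ and $\Sigma(x)$.

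\begin{lemma}\label{lem:types}
Let $a,b\in\cH$ and let $X$ be a sub-pair. The following statements hold:
\begin{enumerate}
\item the types $1$ and $a$ belong to $\Sigma(a)$, and $\Sigma(1)=\{1\}$,
\item if $b$ divides $a$, then $b\in\Sigma(a)$,
\item if $b\in\Sigma(a)$, then $\Sigma(b)\subseteq\Sigma(a)$, and either $b=a$ or $e(b)<e(a)$, and
\item the set $L_1(X)$ is open in $\Sk(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a log smooth minimal representative of $a$. The trivial valuation has type $a$. On a minimal stratum, the coefficients of the boundary are integers less than one. So this stratum is without poles and has type $1$. A point has no other stratum than itself. This proves (1).

If $a=bc$, then $b=b\cdot 1$ lies in $\Sigma(b)\Sigma(c)$, which equals $\Sigma(a)$ by~\eqref{eq:tau-product}. This proves (2). For (3), note that a stratum of a stratum is a stratum, and that every proper stratum has dimension less than $e(a)$.

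For (4), let $S$ be a stratum of type $1$ on a log smooth model of $X$. Since $\Sigma(1)=\{1\}$, every stratum $S'\subseteq S$ has type $1$. The cones $\sigma_{S'}$ are exactly the cones having $\sigma_S$ as a face. Thus, $L_1(X)$ is a union of open stars.
\end{proof}

By Lemma~\ref{lem:types}.(1), the number $n_1(x)$ is positive. We define
\[
\nu_a(x):=\frac{n_a(x)}{n_1(x)}\in\qq_{\geq 0}.
\]
It is nonzero if and only if $a\in\Sigma(x)$.

\begin{proposition}\label{prop:additive}
If $a$ is an atom, then $\nu_a(xy)=\nu_a(x)+\nu_a(y)$ for all $x,y\in\cH$.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ have types $x$ and $y$. By Lemma~\ref{lem:types}.(1) and (2), the only divisor of $1$ is $1$. Since $a$ is an atom,~\eqref{eq:tau-product} gives
\begin{align*}
L_1(X\times Y)&=L_1(X)\times L_1(Y),\\
L_a(X\times Y)&=\big(L_a(X)\times L_1(Y)\big)\sqcup\big(L_1(X)\times L_a(Y)\big).
\end{align*}
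The two pieces in the second line are the intersections of $L_a(X\times Y)$ with $\Sk(X)\times L_1(Y)$ and with $L_1(X)\times\Sk(Y)$. By Lemma~\ref{lem:types}.(4), both are open in $L_a(X\times Y)$. Counting connected components, we obtain
\[
n_1(xy)=n_1(x)n_1(y)
\qquad\text{and}\qquad
n_a(xy)=n_a(x)n_1(y)+n_1(x)n_a(y).
\]
We conclude by dividing the second equality by the first.
\end{proof}

The next proposition supplies enough atoms. Its analogue in higher index is false.

\begin{proposition}\label{prop:no-idempotent}
Let $b\neq 1$ be a type with $\Sigma(b)=\{1,b\}$. Then $b$ is an atom.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:types}.(2), the only divisors of $b$ are $1$ and $b$, so $b=b^2$. Let $(X,B)$ be a log smooth minimal representative of $b$ on which the MRC fibration $X\to Z$ is a morphism. There is a crepant birational map
\begin{equation}\label{eq:idempotent}
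P:=X\times X\times W\times\T^k\dashrightarrow P':=X\times W'\times\T^{k'},
\end{equation}
where $W$ and $W'$ are log smooth and without poles. Let $D$ be the sum of the components of $B$ with coefficient one, and let $\Delta$ be its dual complex. Since $b\neq 1$, the complex $\Delta$ is not empty.\\

\textit{Step 1:} We show that $k'=k+1$ and that $D$ is irreducible.\\

Every proper stratum of $X$ has dimension less than $e(b)$, so it has type $1$. Thus, $L_b(X)=\{0\}$, and~\eqref{eq:level-elementary} gives $L_b(P')\cong\rr^{k'}$. On the other hand, from $b^2=b$ we get
\[
L_b(X\times X)=\big(\Sk(X)\times\{0\}\big)\cup\big(\{0\}\times\Sk(X)\big).
\]
This is the cone $C$ over $\Delta\sqcup\Delta$. Hence, the map~\eqref{eq:idempotent} induces a homeomorphism $C\times\rr^k\cong\rr^{k'}$.

The local homology of $C\times\rr^k$ at the origin is $\widetilde H_{i-k-1}(\Delta\sqcup\Delta,\zz)$ in degree $i$. It is nonzero for $i=k+1$, so $k'=k+1$. Then $C$ has dimension one, so $\Delta$ is a finite set. Finally, $\widetilde H_0(\Delta\sqcup\Delta,\zz)\cong\zz$ shows that $\Delta$ is a point.\\

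\textit{Step 2:} We show that $D\to Z$ is generically finite of degree $d\geq 2$.\\

Since $W$ and $W'$ are not uniruled, the equality $r(P)=r(P')$ reads
\[
2r(X)+k=r(X)+k+1.
\]
So $r(X)=1$, and a general fiber $F$ of $X\to Z$ is a smooth rational curve with $B\cdot F=-K_X\cdot F=2$. The coefficients of $B$ are integers, so $B\leq D$. Therefore, $d=D\cdot F\geq 2$.\\

\textit{Step 3:} We derive a contradiction.\\

By Step 1, the skeleta of $P$ and $P'$ have dimension $k+2$. Let $v\in\Sk(P)=\Sk(P')$ have rational rank $k+2$. Its center on either model is a stratum of codimension $k+2$, whose function field is $\kappa(v)$. These two strata are
\[
D\times D\times W\times\{{\rm pt}\}
\qquad\text{and}\qquad
D\times W'\times\{{\rm pt}\}.
\]
The bases of the MRC fibrations of $P$ and $P'$ are $Z\times Z\times W$ and $Z\times W'$. They define the same subfield $K$ of $\cc(P)=\cc(P')$. Each of the two strata dominates the corresponding base. So $v$ is trivial on $K$, and $K$ embeds in $\kappa(v)$. The degree $[\kappa(v):K]$ equals $d^2$ when computed on $P$, and $d$ when computed on $P'$. This is impossible, since $d\geq 2$.
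\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
First, we show that $a=ac$ implies $c=1$. Suppose that $c\neq 1$, and choose $b\in\Sigma(c)\setminus\{1\}$ with $e(b)$ minimal. By Lemma~\ref{lem:types}.(1) and (3), we have $\Sigma(b)=\{1,b\}$. So $b$ is an atom by Proposition~\ref{prop:no-idempotent}. Then Proposition~\ref{prop:additive} gives $\nu_b(a)=\nu_b(a)+\nu_b(c)>\nu_b(a)$, a contradiction.

Next, we prove that every $a\in\cH$ is a product of atoms, by induction on $e(a)$. We may assume that $a$ is neither $1$ nor an atom, so that $a=bc$ with $b,c\neq 1$. By the first paragraph, both $b$ and $c$ are different from $a$. By Lemma~\ref{lem:types}.(2) and (3), both $e(b)$ and $e(c)$ are less than $e(a)$. So the induction hypothesis applies to $b$ and $c$.

Finally, let $a_1,\dots,a_s$ be distinct atoms with $\prod_j a_j^{p_j}=\prod_j a_j^{q_j}$. Suppose that the set $J=\{j\mid p_j\neq q_j\}$ is not empty, and choose $i\in J$ with $e(a_i)$ maximal. By Lemma~\ref{lem:types}.(3), we have $a_i\notin\Sigma(a_j)$ for every $j\in J\setminus\{i\}$. Applying $\nu_{a_i}$ to both products, we get $(p_i-q_i)\nu_{a_i}(a_i)=0$. This contradicts $\nu_{a_i}(a_i)>0$.
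\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non-rc}]
By Theorem~\ref{thm:free}, the equality $[X][Y]=[X'][Y]$ implies $[X]=[X']$. This means that
\[
X\times W\times\T^k\crep X'\times W'\times\T^{k'},
\]
where $W$ and $W'$ are without poles. In particular, $r(X)+k=r(X')+k'$. The hypothesis also gives $r(X)=r(X')$, so $k=k'$. We conclude by Theorem~\ref{thm:toric-cancel}.
\end{proof}

\section{Unique factorization of rationally connected pairs}

We now lift the factorization of a type to a factorization of a rationally connected sub-pair. The first lemma removes the factors without poles.

\begin{lemma}\label{lem:fibers}
Let $X$ be a rationally connected sub-pair with $[X]=[X_1]\cdots[X_s]$. Then $X$ is stably crepant birational to $F_1\times\dots\times F_s$, for suitable general MRC fibers $F_i$ of $X_i$.
\end{lemma}

\begin{proof}
We have $X\times W\times\T^k\crep X_1\times\dots\times X_s\times W'\times\T^{k'}$, where $W$ and $W'$ are not uniruled. Passing to general MRC fibers gives $X\times\T^k\crep F_1\times\dots\times F_s\times\T^{k'}$.
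\end{proof}

We do not know at this point that $e$ is additive, so we use a substitute. Order the polynomial ring $\zz[\lambda]$ by declaring a polynomial positive if its leading coefficient is positive. By Theorem~\ref{thm:free}, there is a unique homomorphism $h\colon\cH\to(\zz[\lambda],+)$ with $h(a)=\lambda^{e(a)}$ for every atom $a$. By Lemma~\ref{lem:types}.(2) and (3), every atom $c$ dividing a type $b$ satisfies $e(c)\leq e(b)$. Hence,
\begin{equation}\label{eq:height}
h(b)<h(a)\quad\text{whenever $a$ is an atom and $e(b)<e(a)$.}
\end{equation}

\begin{theorem}\label{thm:lift}
Let $X$ be a rationally connected sub-pair. Write $[X]=a_1\cdots a_s$ as a product of atoms, and let $X_i$ be a minimal representative of $a_i$. Then, each $X_i$ is rationally connected, and
\[
X\crep X_1\times\dots\times X_s\times\T^d
\]
for some $d\geq 0$.
\end{theorem}

\begin{proof}
Let $F_i$ be general MRC fibers as in Lemma~\ref{lem:fibers}. Then $[X]=[F_1]\cdots[F_s]$, so
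\[
\sum_i h([F_i])=\sum_i h(a_i).
\]
If $X_i$ is rationally connected, then $[F_i]=a_i$. Otherwise $\dim F_i<e(a_i)$, and $h([F_i])<h(a_i)$ by~\eqref{eq:height}. Thus, every $X_i$ is rationally connected, and $X$ is stably crepant birational to $P:=X_1\times\dots\times X_s$.

We claim that $L_{[P]}(P)=\{0\}$. Let $v=(v_1,\dots,v_s)\in\Sk(P)$. If $v_i=0$, then $\tau(v_i)=a_i$. If $v_i\neq 0$, then its center on a log smooth model of $X_i$ has dimension less than $e(a_i)$. In this case, $h(\tau(v_i))<h(a_i)$ by~\eqref{eq:height}. So for $v\neq 0$ we have $h(\tau(v))<h([P])$ by~\eqref{eq:tau-product}, and the claim follows.

By Theorem~\ref{thm:stable}, there is a sub-pair $X_0$ with $P\crep X_0\times\T^j$ and $X\crep X_0\times\T^d$. By~\eqref{eq:level-elementary}, the set $L_{[P]}(P)$ contains a copy of $\rr^j$. The claim forces $j=0$, and so $X\crep P\times\T^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ufd}]
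A minimal representative $V$ of an atom $a$ is irreducible. Indeed, suppose that $V\crep V'\times V''$. Restricting to general fibers of the projections shows that $V'$ and $V''$ have index one. One of them, say $V'$, has type $a$. Then $\dim V'\geq e(a)=\dim V$, so $V''$ is a point. The curve $\T$ is irreducible as well. Hence, Theorem~\ref{thm:lift} proves (1).

Theorem~\ref{thm:lift} also shows that an irreducible rationally connected sub-pair either is crepant birational to $\T$, or is a minimal representative of an atom. Moreover, two rationally connected minimal representatives of the same atom are crepant birational. This is the case $s=1$ of Theorem~\ref{thm:lift}, where $d=0$ because the dimensions agree.

Now consider two factorizations of $X$ into irreducible sub-pairs. By Theorem~\ref{thm:free}, the factors other than $\T$ have the same types, up to order. By the previous paragraph, they agree up to crepant birational equivalence. The number of factors $\T$ is then determined by $\dim X$. This proves (2). Statement (3) follows from Lemma~\ref{lem:effective}.
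\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel} and Corollary~\ref{cor:roots}]
By Theorem~\ref{thm:ufd}, the crepant birational classes of rationally connected sub-pairs of index one form a free commutative monoid. Such a monoid is cancellative, and roots in it are unique. The counterexample in index two is the case $\alpha=\frac12$ of Example~\ref{ex:idempotent}.
\end{proof}

\section{Examples and questions}

We close with examples that delimit the results, and with two questions. The first example shows that Theorems~\ref{thm:cancel} and~\ref{thm:ufd} fail in every index greater than one, even in coregularity zero.

\begin{example}\label{ex:idempotent}
For a rational number $0<\alpha<1$, consider the log Calabi--Yau pair
\[
C_\alpha:=\big(\pp^1,\ \{1\}+(1-\alpha)\{0\}+\alpha\{\infty\}\big).
\]
Its index is the denominator $m$ of $\alpha$. Its form is the $m$-th power of $x^{\alpha-1}dx/(1-x)$. In the coordinate $y=1/x$, this becomes $y^{-\alpha}dy/(1-y)$. We use the first coordinate on the first factor of $C_\alpha\times C_\alpha$, and the second one on the second factor. Set
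\[
c=\frac yx\qquad\text{and}\qquad t=\frac{1-y}{1-x}.
\]
These functions generate $\cc(x,y)$. For fixed $c$, we have $\frac{dt}{t}=\frac{(1-c)\,dx}{(1-x)(1-cx)}$. Therefore,
\[
\frac{x^{\alpha-1}dx}{1-x}\wedge\frac{y^{-\alpha}dy}{1-y}
=\frac{c^{-\alpha}\,dx\wedge dc}{(1-x)(1-cx)}
=\frac{dt}{t}\wedge\frac{c^{-\alpha}dc}{1-c}.
\]
Taking $m$-th powers, we conclude that
\[
C_\alpha\times C_\alpha\crep\T\times C_\alpha .
\]
However, $C_\alpha$ and $\T$ are not crepant birational, since birational maps of smooth projective curves are isomorphisms.
\end{example}

The second example shows that the auxiliary factors in Theorem~\ref{thm:non-rc} are needed.

\begin{example}\label{ex:shioda}
Shioda constructed elliptic curves $E$, $E'$, and $E''$ with $E\times E''\cong E'\times E''$ and $E\not\cong E'$~\cite{Shi77}. With empty boundaries, these are log Calabi--Yau pairs of index one for which cancellation fails.
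\end{example}

Although the irreducible factors are unique, the projections onto them are not.

\begin{example}\label{ex:mixing}
Let $a(s)$ be a cubic polynomial with simple roots. The form $ds\wedge dx/(x^2-a(s))$ defines the pair $X=(\pp^2,E)$, where $E$ is a smooth cubic. Let $Y$ be any sub-pair and let $g$ be a nonconstant rational function on $Y$. The substitution
\[
x\longmapsto\frac{x+a(s)g}{gx+1}
\]
preserves the relative form $dx/(x^2-a(s))$. So it defines a crepant birational self-map of $X\times Y$. This map does not preserve the fibration $X\times Y\to X$.
\end{example}

The topology of the skeleton gives a simple test for irreducibility.

\begin{example}\label{ex:irreducible}
A rationally connected sub-pair of index one and positive dimension has poles, so its dual complex is not empty. By~\eqref{eq:sk-product}, the dual complex of a product of two such sub-pairs is a join of nonempty complexes. In particular, it has positive dimension and its fundamental group is free.

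It follows that $\pp^n$ with a smooth hypersurface of degree $n+1$ is irreducible for all $n\geq 2$. For examples of coregularity zero, let $n\geq 4$ be even, and take the quotient of $\T^n$ by the involution that inverts all coordinates. This pair appears in~\cite[Example 9.1]{MM24}. It has index one, and its dual complex is the real projective space of dimension $n-1$. Hence, it is irreducible.
\end{example}

The last example compares the crepant problem with the classical one.

\begin{example}\label{ex:stably-rational}
Let $X$ be an irrational threefold such that $X\times\pp^3$ is rational~\cite{BCSS85}. Each transcendence basis $f=(f_1,f_2,f_3)$ of $\cc(X)$ gives a form $\dlog f$, which makes $X$ a sub-pair of index one. By Theorem~\ref{thm:toric-cancel}, there is no structure of sub-pair on $X$ for which $X\times\T^3\crep\T^6$. So, under any birational map $X\times\pp^3\dashrightarrow\pp^6$, the pull-back of the toric form is never the product of a form on $X$ with the toric form of $\pp^3$.
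\end{example}

The only failures of cancellation that we know in index one involve varieties with holomorphic one-forms.

\begin{question}
Let $X$, $X'$, and $Y$ be log Calabi--Yau pairs of index one with $X\times Y\crep X'\times Y$. Assume that a resolution of $Y$ has no nonzero holomorphic one-forms. Is $X\crep X'$?
\end{question}

In higher index, Step 1 in the proof of Proposition~\ref{prop:no-idempotent} suggests that the pairs $C_\alpha$ are the basic obstruction.

\begin{question}
Does unique factorization hold for log Calabi--Yau pairs of coregularity zero and arbitrary index, if the factors $\T$ and $C_\alpha$ are disregarded?
\end{question}

\end{document}
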